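# Rigidity of Pluriclosed Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Ricci-flat metric close to a Calabi–Yau metric is again Kähler. This paper settles the corresponding question for compact pluriclosed solitons, which include the non-Kähler Calabi–Yau (Bismut–Hermitian–Einstein) metrics. Every such soliton carries a canonical Killing field. We prove that the soliton is a local maximum of Perelman's energy among all metrics and B-fields invariant under this field, and that all nearby invariant generalized Ricci solitons are pluriclosed. The complex structure is not kept fixed, and no integrability of infinitesimal deformations is assumed. The proof rests on a differential inequality for the small eigenvalues of a deformed Dirac operator. An explicit family of solitons on a Hopf surface shows that the statement is false without the symmetry assumption.

**Contents.** 1. Introduction · 2. The Kähler case · 3. Solitons with torsion · 4. Spinorial description · 5. Rigidity · 6. Applications · A. Slices and reduction

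## 1. Introduction

Special holonomy is rigid under Einstein deformations. Koiso [Ko] proved that Einstein deformations of a Calabi–Yau metric are Kähler provided the complex deformations are unobstructed, which is always the case by the Bogomolov–Tian–Todorov theorem. Wang [Wa] and Dai, Wang and Wei [DWW] extended this to metrics with parallel spinors and derived their nonlinear stability; see also [Ha, AKWW].

In non-Kähler geometry, the place of Calabi–Yau metrics is taken by the steady solitons of the pluriclosed flow [ST, St, SU]. They are special critical points of Perelman's energy $\lambda$, extended to pairs consisting of a metric and a closed 3-form [OSW, GS]. General critical points are called generalized Ricci solitons, and they carry no complex structure. This raises two questions. *Is every generalized Ricci soliton near a pluriclosed one again pluriclosed? Is a pluriclosed soliton a local maximum of $\lambda$?*

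The closest results are due to Lee. He computed the second variation of $\lambda$ [L1] and analysed it at pluriclosed solitons [L2]. In [L3] he proved that a linearly stable soliton is a local maximum if all its infinitesimal deformations are integrable. He also proved stability results for the pluriclosed flow, in which the complex structure and the Aeppli class are fixed. An attempt to go further meets three problems.

1. Infinitesimal deformations can be obstructed. This happens already on the round three-sphere [L1].
2. The parallel spinor of a non-Kähler soliton is not harmonic. Its Dirac eigenvalue is non-zero and is not protected by an index.
3. A nearby soliton comes with no candidate for a complex structure, so the deformation theory of pluriclosed metrics cannot be applied to it.

We deal with these problems by deforming the Dirac operator with the canonical Killing field $Z$ of the soliton, which moves the relevant eigenvalue to zero. The small eigenvalues of the deformed operator are the obstruction to the persistence of the spinor. We do not compute this obstruction. We show instead that it satisfies a linear differential inequality, which forces it to vanish along every invariant path on which $\lambda$ does not drop below its initial value.

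Both questions then have a positive answer, in every dimension, for deformations invariant under $Z$ (Theorems 5.4 and 5.5). If all infinitesimal deformations are invariant, then every nearby soliton is pluriclosed. In general, the answer to the first question is negative (Theorem 6.2). To our knowledge, these results are new even for Bismut–Hermitian–Einstein metrics.

Several tools are borrowed. The Weitzenböck formula with torsion is due to Bismut [Bi], and its weighted form goes back to Perelman, see [BO]. Spinorial equations for non-Kähler Calabi–Yau geometry are studied in [FI, GRT]. Deforming a Dirac operator by a vector field is an idea of Witten [Wi], which Tian and Zhang [TZ] used in symplectic reduction.

Section 2 recalls the classical argument. Sections 3 and 4 introduce solitons and describe the pluriclosed ones by spinors. The main theorems are proved in Section 5. Section 6 treats generalized Kähler solitons and the counterexample. The reduction to finite dimensions is in the appendix.

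## 2. The Kähler case

For a Calabi–Yau metric, the known proof has three steps.

1. A *parallel spinor* identifies the linearized Einstein operator with the square of a twisted Dirac operator. This gives linear stability.
2. The kernel of this operator is identified with deformations of the complex structure and of the Kähler class. These are *unobstructed*, and by Yau's theorem they are tangent to Ricci-flat Kähler metrics.
3. The Ricci-flat Kähler metrics therefore form a *non-degenerate critical manifold* of $\lambda$ modulo diffeomorphisms, and the Morse–Bott lemma applies.

With torsion, the second step is not available. The argument below replaces it, and it also gives a proof in the Kähler case that uses neither Yau's theorem nor unobstructedness.

## 3. Solitons with torsion

Let $M$ be a closed connected manifold of dimension $2n$ with a closed 3-form $H_0$. A *pair* $(g,b)$ consists of a Riemannian metric and a 2-form, and we put $H=H_0+db$. Vectors and covectors are identified by $g$, and repeated indices refer to an orthonormal frame. We write $|H|^2=H_{ijk}H_{ijk}$ and $(H^2)_{ij}=H_{ikl}H_{jkl}$.

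The Bismut connections are $\nabla^\pm=\nabla^g\pm\frac12 g^{-1}H$. The Ricci tensor of $\nabla^+$ is
$$\mathrm{Rc}^+=\mathrm{Rc}-\tfrac14H^2-\tfrac12d^*H .$$
The energy $\lambda(g,b)$ is the lowest eigenvalue of $-4\Delta+R-\frac1{12}|H|^2$, where $\Delta=\operatorname{div}\operatorname{grad}$. Its positive normalized eigenfunction is written $u=e^{-f/2}$.

**Definition 3.1.** A pair is a *(steady generalized Ricci) soliton* if $\mathrm{Rc}^++\nabla^+df=0$, that is,
$$\mathrm{Rc}-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+i_{\nabla f}H=0 .$$

Solitons are exactly the critical points of $\lambda$. If these equations hold for some function, then that function equals $f$ up to a constant [GS, Ch. 6].

**Definition 3.2.** A pair is *pluriclosed* if there is an orthogonal almost complex structure $J$ with vanishing Nijenhuis tensor and $\nabla^+J=0$. The *canonical field* of a pluriclosed soliton is
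$$Z=\tfrac12\Big(J\nabla f+\sum_{a=1}^nH(e_a,Je_a,\cdot)\Big),\tag{3.1}$$
where $e_1,Je_1,\dots,e_n,Je_n$ is an orthonormal frame.

For a pluriclosed pair, $\nabla^+$ is the Bismut connection of the Hermitian structure $(g,J)$. So $dH=0$ is the usual condition $dd^c\omega=0$. In terms of the Lee form $\theta$, we have $Z=-\frac12J(\theta-df)$. This field is known to be Killing [St, SU]; we recover this in Proposition 4.3.

**Example 3.3.** Parametrize $S^3$ by $(z_1,z_2)=(\sin x\,e^{i\phi_1},\cos x\,e^{i\phi_2})$. For $r>0$, put $\sigma=\cos^2x+r^2\sin^2x$ and
$$g_r=dx^2+\frac{\sin^2x}{\sigma}\,d\phi_1^2+\frac{r^2\cos^2x}{\sigma}\,d\phi_2^2,\qquad H_r=\frac{2r}{\sigma}\,\mathrm{vol}_{g_r}.$$
These are the backgrounds of [HS, GK]. The forms $\eta_1=\sin^2x\,d\phi_1$ and $\eta_2=\cos^2x\,d\phi_2$ are smooth on $S^3$, and
$$g_r=g_1+\frac{r^2-1}{\sigma}(\eta_2^2-\eta_1^2),\qquad H_r=H_1+d\Big(\frac{r^2-1}{\sigma}\,\eta_1\wedge\eta_2\Big).$$
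Thus we have a smooth path of pairs through the round sphere.

We check that they are solitons with $e^{-f}$ proportional to $\sigma$. The second equation holds because $e^{-f}{*H_r}$ is constant. The logarithmic derivatives of the two warping functions are $p=\cot x/\sigma$ and $q=-r^2\tan x/\sigma$. With $w=\sin x\cos x$, the eigenvalues of $\mathrm{Rc}+\nabla^2f$ are
$$-\frac{(wp)'}{w},\qquad-\frac{(wq)'}{w},\qquad\frac1{w^2}-p^2-q^2 .$$
Each of them equals $2r^2/\sigma^2$, which is the eigenvalue of $\frac14H_r^2$. We return to this family in Example 5.6 and Theorem 6.2.

## 4. Spinorial description

Let $S$ be the spinor bundle of a $\mathrm{Spin}^c$ structure, with Clifford relation $c(X)^2=-|X|^2$. Forms act by $c(e_1\wedge\dots\wedge e_k)=c(e_1)\cdots c(e_k)$. Let $\nabla^+$ also denote a $\mathrm{Spin}^c$ connection on $S$ that induces the Bismut connection. Its curvature has the form
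$$R^S(X,Y)=\tfrac14R^+(X,Y,e_a,e_b)\,c(e_a)c(e_b)+iF(X,Y),$$
with a closed real 2-form $F$, which we call the *central curvature*. Put
$$\nabla^g_X=\nabla^+_X-\tfrac14c(i_XH),\qquad D^g=c(e_j)\nabla^g_j,$$
$$D=D^g+\tfrac14c(H)=c(e_j)\nabla_j^+-\tfrac12c(H).$$
Since $dH=0$, Bismut's formula [Bi, AF] reads
$$D^2=(\nabla^+)^*\nabla^++\tfrac14\big(R-\tfrac1{12}|H|^2\big)+ic(F).\tag{4.1}$$

The next lemma is a $\mathrm{Spin}^c$ form of a Ricci identity of Friedrich and Ivanov [FI].

**Lemma 4.1.** *Let $\psi\neq0$ be a $\nabla^+$-parallel spinor, and let $Z$ be a vector field with*
$$\big(c(H)+c(df)\big)\psi=2i\,c(Z)\psi .\tag{4.2}$$
*Then the pair is a soliton if and only if $\nabla^+_XZ=-i_XF$ for all $X$.*

*Proof.* By [GS, Prop. 3.18],
$$\begin{aligned}R^+(X,Y,U,W)={}&\mathrm{Rm}(X,Y,U,W)+\tfrac12(\nabla^g_XH)(Y,U,W)-\tfrac12(\nabla^g_YH)(X,U,W)\\&-\tfrac14\langle H(X,W),H(Y,U)\rangle+\tfrac14\langle H(Y,W),H(X,U)\rangle .\end{aligned}$$
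Take the cyclic sum $\mathfrak S$ over $Y,U,W$. The Bianchi identity and $dH=0$ give
$$\mathfrak S\,R^+(X,Y,U,W)=(\nabla^g_XH)(Y,U,W)-\tfrac12\mathfrak S\langle H(X,Y),H(U,W)\rangle=(\nabla^+_XH)(Y,U,W).$$
Splitting a product of three vectors into its parts of degree three and one, we obtain
$$0=c(e_j)R^S(X,e_j)\psi=\Big(\tfrac12c(\nabla^+_XH)-\tfrac12c(\mathrm{Rc}^+(X,\cdot))+ic(i_XF)\Big)\psi .$$
Now differentiate (4.2) and eliminate $\nabla_X^+H$:
$$c\big(\mathrm{Rc}^+(X,\cdot)+\nabla^+_Xdf\big)\psi=2i\,c\big(\nabla^+_XZ+i_XF\big)\psi .$$
The spinor $\psi$ vanishes nowhere, and non-zero real vectors act invertibly. The claim follows. ∎

A non-zero spinor $\psi$ is *pure* if there is an orthogonal complex structure $J$ with $c(JX)\psi=-ic(X)\psi$ for all $X$. This $J$ is unique, and Clifford multiplication identifies $S$ with $\Lambda^\bullet T^{0,1}\cdot\psi$.

**Lemma 4.2.** *Let $\psi$ be a pure parallel spinor with almost complex structure $J$. Then $\nabla^+J=0$. Moreover, $J$ is integrable if and only if (4.2) holds for some vector field $Z$. In that case $Z$ is given by (3.1).*

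*Proof.* The first claim is clear. The torsion of $\nabla^+$ is $H$. Hence $g([X,Y],W)=-H(X,Y,W)$ for $X,Y,W$ of type $(1,0)$, and $J$ is integrable if and only if $H^{3,0}=0$.

Expand $H$ in an adapted frame. Monomials that involve three different complex lines map $\psi$ into $\Lambda^3T^{0,1}\cdot\psi$. Their total contribution vanishes exactly when $H^{3,0}=0$. Since $c(e_a)c(Je_a)\psi=i\psi$, the remaining monomials contribute
$$i\,c\Big(\sum_aH(e_a,Je_a,\cdot)\Big)\psi\in\Lambda^1T^{0,1}\cdot\psi .$$
Finally, $c(df)\psi=ic(J\nabla f)\psi$. ∎

**Proposition 4.3.** *A pluriclosed soliton carries a spinor bundle with a pure parallel spinor $\psi_0$ satisfying (4.2), where $Z$ is the canonical field. The flow of $Z$ preserves $g$, $H$ and $f$, and*
$$F=-\tfrac12\big(dZ^\flat-i_ZH\big).\tag{4.3}$$

*Proof.* Take $S=\Lambda^\bullet T^{0,1}M$ with the connection induced by $\nabla^+$, and let $\psi_0=1$. Lemma 4.2 gives (4.2), and Lemma 4.1 gives $\nabla^+Z^\flat=-F$.

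Now $\nabla^+Z^\flat=\nabla^gZ^\flat-\frac12i_ZH$. The symmetric part of the equation shows that $Z$ is Killing, and the skew part is (4.3). As $F$ is closed, $L_ZH=d\,i_ZH=0$. The function $f$ is determined by $g$ and $H$, so it is invariant too. ∎

## 5. Rigidity

From now on, $(g_0,0)$ is a smooth pluriclosed soliton with torsion $H_0$, energy $\lambda_0$ and canonical field $Z$. We fix $S$ and $\psi_0$ as in Proposition 4.3. A pair $(g,b)$ is *invariant* if $L_Zg=0$ and $L_Zb=0$. The vector field $Z$ is the same for all pairs.

The formulas of Section 4 and of this section involve at most two derivatives of $g$ and $b$. We therefore allow pairs of class $C^{2,\alpha}$.

### 5.1 The deformed Dirac operator

Let $(g,b)$ be invariant. The isometry $a=(g_0^{-1}g)^{1/2}\colon(TM,g)\to(TM,g_0)$ makes $S$ a spinor bundle for $g$.

Under $a$, the Bismut connection of $(g,b)$ differs from that of $(g_0,0)$ by an $\mathfrak{so}(TM)$-valued 1-form. To the spinor connection of the soliton we add the spin lift of this 1-form, and also the term $iA$, where
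$$A=-\tfrac12\,i_Z(g-g_0+b).$$
This defines $\nabla^+$ on $S$ for the pair $(g,b)$. The central curvature changes by $dA$. Since $d\,i_Zb=-i_Zdb$, *equation (4.3) holds for every invariant pair*.

Define
$$\mathcal D=D+ic(Z),\qquad P=\nabla^+-d\log u,$$
$$\mathcal L=\nabla^g_Z-\tfrac14c(dZ^\flat)+\tfrac i2\big(|Z|^2+\tfrac14\lambda_0\big).$$
The operator $\mathcal D$ is self-adjoint and elliptic. If $\psi$ is parallel, then $P(u\psi)=0$. In that case $\mathcal D(u\psi)=0$ is equivalent to (4.2).

**Lemma 5.1.** *The operator $\mathcal L$ does not depend on the invariant pair. It generates a lift of the flow of $Z$ to $S$ that preserves Clifford multiplication and $\nabla^+$. Moreover,*
$$\mathcal D^2=P^*P+\tfrac14(\lambda-\lambda_0)-2i\mathcal L.\tag{5.1}$$

*Proof.* For a 2-form $k$, we have $[c(k),c(X)]=2c(i_Xk)$. Since $Z$ is Killing, it follows that $[\mathcal L,c(X)]=c([Z,X])$ for every invariant pair.

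The map $a$ is invariant. So the operators $\mathcal L$ of $(g,b)$ and of $(g_0,0)$ differ by an endomorphism that commutes with Clifford multiplication, that is, by a scalar. Two-forms act with trace zero, so this scalar is
$$iA(Z)+\tfrac i2\big(|Z|_g^2-|Z|_{g_0}^2\big)=0 .$$

Next consider $[\mathcal L,\nabla^g_X]-\nabla^g_{[Z,X]}$ at the soliton. Its spin part vanishes because $Z$ is Killing. Its scalar part is $iF(Z,X)-\frac i2X|Z|^2$, and this vanishes because (4.3) gives $i_ZF=\frac12d|Z|^2$. So the lifted flow preserves the connection of the soliton. It also preserves $a$, $A$ and $H$, and hence the connection of every invariant pair.

To prove (5.1), use $\operatorname{div}Z=0$ and $\{c(H),c(Z)\}=-2c(i_ZH)$ to get
$$\{D,c(Z)\}=-2\nabla^g_Z+c(dZ^\flat)-\tfrac12c(i_ZH).$$
Together with (4.1) and (4.3), this gives
$$\mathcal D^2=(\nabla^+)^*\nabla^++\tfrac14\big(R-\tfrac1{12}|H|^2\big)+|Z|^2-2i\big(\nabla^g_Z-\tfrac14c(dZ^\flat)\big).$$
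The last two terms add up to $-\frac14\lambda_0-2i\mathcal L$. Finally, $P^*P=(\nabla^+)^*\nabla^++\Delta u/u$, and $\Delta u/u=\frac14(R-\frac1{12}|H|^2-\lambda)$. ∎

Multiplication by $(dV_g/dV_{g_0})^{1/2}$ identifies all the spaces $L^2(S,dV_g)$. Let $\mathcal H$ be the closed subspace fixed by the lifted flow. The operator $\mathcal D$ restricts to a self-adjoint operator on $\mathcal H$ with compact resolvent and domain $H^1\cap\mathcal H$. On this domain, (5.1) gives
$$\|\mathcal D\varphi\|^2=\|P\varphi\|^2+\tfrac14(\lambda-\lambda_0)\|\varphi\|^2.\tag{5.2}$$
At the soliton, both $\mathcal D$ and $P$ annihilate $u\psi_0$. Hence (5.1) shows that $\mathcal L\psi_0=0$, so $\psi_0$ is invariant.

For a 2-tensor $\chi$, let $Q_\chi$ be the symmetric operator with quadratic form
$$\langle Q_\chi\varphi,\varphi\rangle=\operatorname{Re}\int_M\chi_{ij}\langle c(e_i)\nabla^+_j\varphi,\varphi\rangle\,dV .$$
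Since $c(e_i)$ is skew-Hermitian, $\nabla^+$ may be replaced by $P$ in this formula. Therefore
$$|\langle Q_\chi\varphi,\varphi\rangle|\le C\|\chi\|_{C^0}\|P\varphi\|\,\|\varphi\|.\tag{5.3}$$

The following lemma says that, up to a commutator, the variation of $\mathcal D$ is an operator of this type. No term of order zero is left over.

**Lemma 5.2.** *Along a $C^1$ path of invariant pairs with velocity $(h,k)$, there is a 2-form $\xi$ of class $C^1$ such that*
$$\dot{\mathcal D}=-\tfrac12Q_{h+k}+[\mathcal D,c(\xi)].$$

*Proof.* An infinitesimal rotation of the orthonormal frames changes $\dot{\mathcal D}$ by a commutator of the stated form. We may therefore compute with frames satisfying $\dot e_i=-\frac12h(e_i)$.

Define $Q^g_\chi$ like $Q_\chi$, but with $\nabla^g$ in place of $\nabla^+$. Then
$$Q^g_\chi=\chi_{ij}c(e_i)\nabla^g_j+\tfrac12(\nabla^g_j\chi_{ij})c(e_i),\qquad Q_\chi=Q^g_\chi+\tfrac14T_\chi,$$
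where $T_\chi=\chi_{ij}\,c(e_i\wedge i_{e_j}H)$.

The Bourguignon–Gauduchon formula [BG] states that the Riemannian Dirac operator varies by $-\frac12Q^g_h+\frac14c(d\operatorname{tr}h)$. Our identification of the $L^2$ spaces cancels the last term. The other contributions to $\dot{\mathcal D}$ are:

- from $\frac14c(H)$: the term $\frac14c(dk)-\frac18T_h$;
- from $A$: the term $-\frac i2c(i_Zh)-\frac i2c(i_Zk)$;
- from $ic(Z)$: the term $\frac i2c(i_Zh)$.

Adding up, we find
$$\dot{\mathcal D}=-\tfrac12Q_h+\tfrac14c(dk)-\tfrac i2c(i_Zk).$$
On the other hand,
$$[D^g,c(k)]=c(dk)+2Q^g_k,\qquad[c(H),c(k)]=2T_k,\qquad[c(Z),c(k)]=-2c(i_Zk).$$
Hence $[\mathcal D,c(k)]=c(dk)+2Q_k-2ic(i_Zk)$, and so $\dot{\mathcal D}=-\frac12Q_{h+k}+\frac14[\mathcal D,c(k)]$. ∎

### 5.2 Rigidity along paths

By a *path* we mean a piecewise $C^1$ curve in the space of pairs of class $C^{2,\alpha}$.

**Proposition 5.3.** *Let $(g_s,b_s)$ be a path of invariant pairs with $\lambda(g_s,b_s)\ge\lambda_0$. Assume that $\mathcal D_{s_0}$ has a non-trivial kernel on $\mathcal H$. Then, for $s$ near $s_0$:*

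1. *$\lambda(g_s,b_s)=\lambda_0$;*
2. *the kernel of $\mathcal D_s$ on $\mathcal H$ has constant dimension and depends continuously on $s$;*
3. *this kernel consists of the spinors $u_s\psi$ with $\psi$ parallel and invariant.*

*Proof.* Choose $\varepsilon>0$ such that $0$ is the only eigenvalue of $\mathcal D_{s_0}$ on $\mathcal H$ in $[-\varepsilon,\varepsilon]$. For $s$ near $s_0$, the spectral projection $\Pi_s$ for this interval has constant rank and is piecewise $C^1$ in $s$. So is the function
$$E(s)=\operatorname{tr}(\mathcal D_s^2\Pi_s)=\sum_jm_j^2,$$
where $m_j$ are the eigenvalues in $[-\varepsilon,\varepsilon]$.

Let $\varphi_j$ be corresponding orthonormal eigenspinors at the parameter $s$. First-order perturbation theory gives
$$\dot E=2\sum_jm_j\langle\dot{\mathcal D}\varphi_j,\varphi_j\rangle .$$
The commutator in Lemma 5.2 has expectation zero in an eigenspinor. Since $\lambda\ge\lambda_0$, equation (5.2) gives $\|P\varphi_j\|\le|m_j|$. Thus (5.3) yields
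$$|\dot E|\le C\sum_j|m_j|\,\|P\varphi_j\|\le CE .$$

As $E(s_0)=0$, Grönwall's inequality shows that $E$ vanishes near $s_0$. So $\Pi_s$ is the projection onto the kernel. Both terms on the right of (5.2) are non-negative, so $\lambda=\lambda_0$ and $P\varphi_j=0$. Conversely, an invariant spinor with $P\varphi=0$ lies in the kernel, again by (5.2). ∎

**Theorem 5.4 (Rigidity along paths).** *Let $(g_s,b_s)$, $s\in[0,1]$, be a path of invariant pairs that starts at the pluriclosed soliton $(g_0,0)$. Assume $\lambda(g_s,b_s)\ge\lambda_0$ for all $s$. Then every $(g_s,b_s)$ is a pluriclosed soliton of energy $\lambda_0$.*

*In particular, every path of invariant solitons starting at a pluriclosed soliton consists of pluriclosed solitons.*

*Proof.* Let $I$ be the set of parameters $s$ for which $\lambda(g_s,b_s)=\lambda_0$ and there is a pure, parallel, invariant spinor of unit length. We have seen that $0\in I$.

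The set $I$ is closed. Indeed, unit parallel spinors for the connections $\nabla^+_s$ are uniformly Lipschitz, and the defining properties pass to uniform limits.

To show that $I$ is open, let $s_0\in I$, with spinor $\psi$. By (5.2), $u_{s_0}\psi$ lies in the kernel of $\mathcal D_{s_0}$. For $s$ near $s_0$, Proposition 5.3 gives $\lambda(g_s,b_s)=\lambda_0$. It also gives an invariant parallel spinor $\psi_s$ that tends to $\psi$ in $L^2$ as $s\to s_0$.

The unit pure spinors form a compact $\mathrm{Spin}^c(2n)$-invariant submanifold of the spin module. The nearest-point projection onto it is smooth and equivariant on an invariant neighbourhood. For $s$ near $s_0$, the spinor $\psi_s$ takes a value in this neighbourhood at some point. Being parallel, it does so at every point. Parallel transport and the lifted flow act through $\mathrm{Spin}^c(2n)$. So the pointwise projection of $\psi_s$ is pure, parallel and invariant, and $s\in I$.

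Hence $I=[0,1]$. For each $s$, equation (5.2) shows that the pure spinor satisfies $\mathcal D(u\psi)=0$, which is (4.2). By Lemma 4.2, the pair is pluriclosed. Since $Z$ is Killing, (4.3) says that $\nabla^+Z^\flat=-F$. By Lemma 4.1, the pair is a soliton.

The last assertion follows because $\lambda$ is constant along a path of critical points. ∎

### 5.3 Local rigidity

Let $\mathcal K$ be the finite-dimensional space of essential infinitesimal deformations of the soliton. This is the kernel of the Hessian of $\lambda$ on the slice, see Appendix A. Combining Theorem 5.4 with the reduction described there, we arrive at the main result.

**Theorem 5.5 (Local Rigidity Theorem).** *Every compact pluriclosed soliton $(g_0,0)$ has a $C^4$-neighbourhood $\mathcal U$ in the space of smooth pairs with the following properties.*

1. *Every invariant pair in $\mathcal U$ satisfies $\lambda(g,b)\le\lambda_0$.*
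2. *For an invariant pair in $\mathcal U$, the following are equivalent: it has energy $\lambda_0$; it is a soliton; it is a pluriclosed soliton.*
3. *If all elements of $\mathcal K$ are invariant, then every soliton in $\mathcal U$ is pluriclosed.*

*Proof.* Suppose that the Hessian of $\lambda$ is positive on some invariant direction. Then $\lambda>\lambda_0$ on a short punctured segment in that direction, which contradicts Theorem 5.4. So the Hessian is non-positive on invariant tensors, and Proposition A.2(3) applies.

Let $(g,b)$ be an invariant pair near the soliton with $\lambda(g,b)\ge\lambda_0$. By Lemma A.1, we may assume that it lies in the slice and is still invariant. Write it as
$$\kappa+w(\kappa)+v,\qquad\kappa\in\mathcal K,\quad v\perp\mathcal K,$$
with $w$ as in Proposition A.2. Both $\kappa$ and $v$ are invariant. The reduced energy $\ell(\kappa)=\lambda(\kappa+w(\kappa))$ satisfies
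$$\ell(\kappa)\ge\lambda(g,b)+c\|v\|_{H^1}^2\ge\lambda_0.\tag{5.4}$$

The invariant elements $\kappa$ with $\ell(\kappa)\ge\lambda_0$ form a semianalytic set. Every point of this set close to $0$ is joined to $0$ inside the set by a piecewise $C^1$ arc [BM]. The map $\kappa\mapsto\kappa+w(\kappa)$ sends such an arc to a path to which Theorem 5.4 applies. Thus $\kappa+w(\kappa)$ is a pluriclosed soliton, and $\ell(\kappa)=\lambda_0$.

Now (5.4) forces $v=0$ and $\lambda(g,b)=\lambda_0$. This proves (1), and it shows that an invariant pair of energy $\lambda_0$ is a pluriclosed soliton. The complex structure of a smooth pair is smooth, because it is parallel for a smooth connection.

Next, a soliton in the slice has the form $\kappa+w(\kappa)$, where $\kappa$ is a critical point of $\ell$. An analytic function is constant on its critical set near $0$. So all nearby solitons have energy $\lambda_0$, which completes the proof of (2).

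Under the assumption of (3), the pair $\kappa+w(\kappa)$ is invariant for every $\kappa$, because $w$ is equivariant. The preceding argument then shows that it is pluriclosed. ∎

**Example 5.6.** Continuing Example 3.3, consider $g_r+dt^2$ and $H_r$ on $S^3\times S^1$. For $r=1$, this is a standard Hopf surface with its flat Bismut connection, and $Z$ is a multiple of $\partial_{\phi_1}\pm\partial_{\phi_2}$. The path is invariant. By Theorem 5.4, all its members are pluriclosed. Solitons on Hopf surfaces were constructed by complex-geometric methods in [St, SU].

**Remark 5.7.** For a Calabi–Yau metric we have $Z=0$, so every pair is invariant. Moreover, $\lambda_0=0$, and tracing the soliton equation gives $\lambda=\frac16\int|H|^2e^{-f}$ for every soliton. Hence Theorem 5.5 contains the classical statement: nearby pairs have $\lambda\le0$, with equality only if $H=0$ and the metric is Ricci-flat Kähler.

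## 6. Applications

### 6.1 Generalized Kähler solitons

A pair is generalized Kähler if it is pluriclosed with respect to both $H$ and $-H$, with complex structures $J_+$ and $J_-$ [Gu]. A generalized Kähler soliton thus has two canonical fields $Z_\pm$. The energy and the soliton equations do not change when $H$ is replaced by $-H$. Applying Theorems 5.4 and 5.5 twice, we obtain the following.

**Corollary 6.1.** *Let $(g_0,0)$ be a compact generalized Kähler soliton. Every sufficiently close soliton that is invariant under $Z_+$ and $Z_-$ is generalized Kähler. The same holds for every soliton that is joined to $(g_0,0)$ by a path of solitons invariant under both fields.*

### 6.2 A Hopf surface

We now show that the invariance assumption cannot be omitted.

**Theorem 6.2.** *On a manifold diffeomorphic to $S^3\times S^1$ there is a smooth family of solitons, parametrized by $r>0$, with the following properties. The member $r=1$ is pluriclosed and has flat Bismut connection. For $r\ne1$, no orthogonal almost complex structure is parallel for $\nabla^+$ or for $\nabla^-$.*

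*Proof.* Let $\tau(z_1,z_2)=(\bar z_1,\bar z_2)$. This map sends $\eta_j$ to $-\eta_j$. So it preserves $g_r$, $H_r$ and the primitive of $H_r-H_1$ given in Example 3.3. Let $M$ be the quotient of $S^3\times\mathbb R$ by $(z,t)\mapsto(\tau z,t+1)$. The pairs given by $g_r+dt^2$ and $H_r$ descend to a smooth family of solitons on $M$. Since $\tau\in SO(4)$, the manifold $M$ is diffeomorphic to $S^3\times S^1$.

*The case $r=1$.* Identify $S^3\times\mathbb R$ with $\mathbb R^4\setminus\{0\}$ by $(z,t)\mapsto e^tz$. Use the complex coordinates
$$w_1=\operatorname{Re}z_1+i\operatorname{Re}z_2,\qquad w_2=\operatorname{Im}z_1\pm i\operatorname{Im}z_2 .$$
The metric is the Hopf metric $|dw|^2/|w|^2$. The deck transformation is the holomorphic map $(w_1,w_2)\mapsto e\,(w_1,-w_2)$. The Bismut connection of the Hopf metric is flat, and its torsion is $2\,\mathrm{vol}_{S^3}$ up to a sign determined by the complex orientation. For one choice of the sign in $w_2$, the torsion is $H_1$. So this member is pluriclosed.

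*The case $r\neq1$.* Suppose that $J$ is orthogonal and $\nabla^\pm$-parallel. The field $\partial_t$ is parallel, and hence so is $W=J\partial_t$. The lift of $W$ is a unit field tangent to $S^3$. It is independent of $t$, and therefore invariant under $\tau$.

Being parallel, $W$ is Killing and satisfies $dW^\flat=\pm i_WH_r$. So its flow preserves $g_r$ and $H_r$, and hence the function $|H_r|^2=24r^2/\sigma^2$. Since $r\ne1$, the circle $\{z_1=0\}$ is a level set of this function. Thus $W$ is tangent to the circle and orients it. But $\tau$ reverses the orientation of this circle, which contradicts the invariance of $W$. ∎

**Remark 6.3.** By Example 5.6, the solitons of Theorem 6.2 become pluriclosed on a double cover. We do not know whether there is a counterexample on a simply connected manifold.

## A. Slices and reduction

We collect the analytic facts used in Theorem 5.5. Let $\mathbb T$ be the closure of the flow of $Z$ in the isometry group of $g_0$. Identify a pair $(g,b)$ with the tensor $(g-g_0,b)$, and use the $L^2$ product with weight $e^{-f_0}dV_{g_0}$.

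The infinitesimal gauge transformations are
$$K(X,\vartheta)=(L_Xg_0,\ i_XH_0+d\vartheta),$$
for a vector field $X$ and a 1-form $\vartheta$. The *slice* $\mathcal S$ is the orthogonal complement of the image of $K$. We use the following known results.

- Smooth and Hölder tensors decompose as $\mathcal S\oplus\operatorname{im}K$. This is the linear part of the slice theorem, see [RT] and [L1, §2].
- The energy and its gradient are real analytic on a $C^{2,\alpha}$-neighbourhood of the soliton [L1, §3].
- The Hessian of $\lambda$ vanishes on $\operatorname{im}K$. On $\mathcal S$ it is given by a self-adjoint elliptic operator $L$ with the principal part of $\frac12\Delta$, and $L$ preserves $\mathcal S$. See [L1, Thm. 1.1] and [L3, Thm. 1.1].

We set $\mathcal K=\ker L\cap\mathcal S$. All these objects are $\mathbb T$-invariant.

**Lemma A.1.** *For every smooth pair $(g,b)$ that is $C^4$-close to the soliton, there are a $C^{3,\alpha}$-diffeomorphism $\Phi$ and a $C^{2,\alpha}$-small pair in $\mathcal S$ whose metric and torsion are $\Phi^*g$ and $\Phi^*H$. If $(g,b)$ is invariant, then the new pair can be chosen invariant.*

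*Proof.* For a small vector field $X$ of class $C^{3,\alpha}$, put $\Phi_t(x)=\exp_x(tX)$. The homotopy formula gives a 2-form $B_X$ with $\Phi_1^*H_0=H_0+dB_X$. Consider the map
$$(X,\vartheta)\mapsto\operatorname{pr}_{\operatorname{im}K}\big(\Phi_1^*g-g_0,\ \Phi_1^*b+B_X+d\vartheta\big)$$
from $C^{3,\alpha}$ to $C^{2,\alpha}$. It is $C^1$, and both it and its derivative depend continuously on $(g,b)\in C^4$. At the soliton, its derivative at the origin is $K$, which has a bounded equivariant right inverse on $\operatorname{im}K$. The implicit function theorem provides a small zero, and we take $\Phi=\Phi_1$.

The map is $\mathbb T$-equivariant, so the same argument works in the subspaces of invariant sections. ∎

**Proposition A.2.** *There is a $\mathbb T$-equivariant analytic map $w$, from a neighbourhood of $0$ in $\mathcal K$ to the $C^{2,\alpha}$-tensors in $\mathcal S\cap\mathcal K^\perp$, with $w(0)=0$ and the following properties.*

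1. *The differential of $\lambda$ at $\kappa+w(\kappa)$ vanishes on $\mathcal S\cap\mathcal K^\perp$.*
2. *Every small soliton in $\mathcal S$ has the form $\kappa+w(\kappa)$.*
3. *Assume that $L\le0$ on the invariant elements of $\mathcal S$. Then there is $c>0$ such that*
$$\lambda(\kappa+w(\kappa)+v)\le\lambda(\kappa+w(\kappa))-c\|v\|^2_{H^1}$$
*for all small invariant $\kappa\in\mathcal K$ and all $C^{2,\alpha}$-small invariant $v\in\mathcal S\cap\mathcal K^\perp$.*

*Proof.* On $\mathcal S\cap\mathcal K^\perp$, the operator $L$ is an isomorphism from $C^{2,\alpha}$ to $C^{0,\alpha}$. Apply the analytic implicit function theorem to the component of the gradient in this space. This gives $w$ and (1). Uniqueness of the solution gives equivariance and (2).

For (3), Gårding's inequality shows that $\langle Lv,v\rangle\le-4c\|v\|_{H^1}^2$ for some $c>0$ and all invariant $v\in\mathcal S\cap\mathcal K^\perp$.

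The Hessian of $\lambda$, viewed as a bilinear form on $H^1$, depends continuously on the base point in $C^{2,\alpha}$. To see this, recall that $\lambda$ is the simple lowest eigenvalue of the form
$$\int\big(4|du|^2+(R-\tfrac1{12}|H|^2)u^2\big)\,dV .$$
In the first two variations of this form, second derivatives of $v$ occur only linearly, with coefficients algebraic in the metric. One integration by parts removes them, and the second-order perturbation formula for a simple eigenvalue gives the asserted continuity.

Hence the Hessian is at most $-2c\|v\|^2_{H^1}$ on these directions at all nearby base points. Taylor's formula at $\kappa+w(\kappa)$, together with (1), proves (3). ∎
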